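# Proof of crossover scaling in the Domany-Kinzel cellular automaton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the transition line of the one-dimensional Domany-Kinzel automaton meets the compact directed percolation point as $1-p_2\sim A(2p_1-1)^2$, with a constant $1<A\le 2$. For $p_1>1/2$ we also prove the crossover scaling form of the order parameter, uniformly over all times and including the steady state. The amplitude $A$ equals the critical killing rate of the Brownian net with killing, which we show dies out at that rate.

## 1. Introduction

This paper concerns the point where the directed percolation (DP) line of the Domany-Kinzel automaton [1] ends in compact directed percolation (CDP). The crossover between the two classes was simulated in [2], and Janssen's field theory predicts the crossover exponent $\phi=2$ in one dimension [3]. Lübeck confirmed this value numerically, from the shape of the transition line and from a data collapse of the order parameter decay [4].

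Rigorous work has so far produced bounds and a limit theorem for bounded rescaled times. Liggett proved survival for $p_1>1/2$ and $p_2\ge 4p_1(1-p_1)$ in the attractive region [5]. Katori and Tsukahara bounded the transition line from the other side [6]. For a related model in continuous time, Durrett, Liggett and Zhang obtained the square-root order with unmatched constants and left the limit open [7]. Newman, Ravishankar and Schertzer [8], building on [9], showed that the dual random walks converge to the Brownian net with killing, which has a critical killing rate $k_c\in(0,\infty)$. That convergence does not distinguish long survival from infinite survival, so it does not give the limit of the critical points or of the steady state.

We show that the scaling limit and the long-time limit can be interchanged. This yields the amplitude of the transition line, the scaling form at all times, and extinction of the net at $k_c$. To our knowledge these three results are new. They also show that Liggett's parabola has the correct exponent but not the correct amplitude.

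## 2. Directed percolation

Two ideas from the rigorous theory of DP underlie the analysis. The first is Durrett's description of the transition by the speed of the right edge, which increases strictly with the parameter [10]. The second is the block construction of Bezuidenhout and Grimmett, which grows fully occupied seeds from one another [11] (see [12] for attractive systems). Their usual constants degenerate at the CDP point, where both the death probability inside a cluster and the survival probability of a single site vanish. We therefore need versions that are uniform in this limit.

Besides standard facts on random walks and point processes, we use three published tools.

**(T1)** Increasing events $E,F$ of independent variables satisfy $\mathbb P(E^c)\mathbb P(F^c)\le \mathbb P(E^c\cap F^c)$ [13].

**(T2)** Let the sites $(i,j)$, with $i+j$ even and $j\ge0$, be declared open or closed level by level. Suppose that, given the earlier levels, each level is 2-dependent and each site is open with probability at least $1-\gamma$. Then the probability of an infinite open directed path from the origin tends to one as $\gamma\to0$, uniformly over such fields [10, 14].

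**(T3)** Let $X_{i,j}$, $0\le i<j$, be integrable with $X_{0,j}\le X_{0,i}+X_{i,j}$. Suppose that the law of $(X_{i,i+k})_{k\geq1}$ does not depend on $i$, that $(X_{ik,(i+1)k})_{i\ge0}$ is i.i.d. for each $k$, and that $\mathbb EX_{0,j}\ge cj$ for all $j$. Then $X_{0,j}/j$ converges almost surely to a constant that is at least $c$ [15].

## 3. Domany-Kinzel automaton and compact directed percolation

The sites at time $t$ form the lattice $\mathbb Z+t/2$, and the parents of $x$ are $x\pm1/2$. A site with zero, one or two occupied parents becomes occupied with probability $0$, $p_1$ or $p_2$. Let $\eta^B_t$ be the occupied set when the initial set is $B$. Let $\rho(t)$ be the density starting from the full lattice, and let $P(t)=\mathbb P(\eta_t^0\neq\emptyset)$. The automaton *survives* if $\rho(\infty)>0$, and $p_{1,\mathrm c}(p_2)$ is the threshold for survival. We assume $1/2<p_1<1$ and $p_1\le p_2$, and put

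$$\tau=2p_1-1,\qquad \kappa=1-p_2 .$$

We use two constructions of the same process. In the *threshold construction*, a site with $k\ge 1$ occupied parents is occupied when its own uniform random variable is below $p_k$. The process is then monotone in $B$, $p_1$, $p_2$ and the uniform variables, so (T1) applies.

For the *arrow construction* (compare [8, 16]), put

$$p=p_1/p_2,\qquad q=1-p,\qquad b=p-q .$$

Each site draws an arrow to its left parent only, to its right parent only, or to both, with probabilities $q,q,b$. Independently, it is *marked* with probability $\kappa$. It is occupied if it is unmarked and has an arrow to an occupied parent. This construction is additive: $\eta^{B\cup B'}=\eta^B\cup\eta^{B'}$. Arrow paths cannot cross without meeting.

Following the arrows backwards in time gives the dual process $\xi$ of branching and coalescing walks, killed at the marks. It satisfies

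$$\mathbb P(\eta_t^B\cap B'\ne\emptyset)=\mathbb P(B\cap\xi_t^{B'}\neq\emptyset),\qquad \rho(t)=\mathbb P(\xi^0_t\ne\emptyset).\tag{1}$$

Ignoring the marks gives larger processes $\hat\eta$ and $\hat\xi$. The first is CDP. Its domain walls are independent annihilating walks that step outwards with probability $p$.

The rapidity reversal of DP has an exact lattice form [17, 18]. Put $\mu^2=(2p_1-p_2)/p_1^2$ and $z=1-\mu^2$. Since $1-\mu^2p_2=(1-\mu^2p_1)^2$, we have $\mathbb Ez^{|\eta_1^B\cap B'|}=(1-\mu^2p_1)^k$, where $k$ is the number of adjacent pairs in $B\times B'$. This is symmetric in $B$ and $B'$, and iteration gives

$$\mathbb E\,z^{|\eta_t^B\cap B'|}=\mathbb E\,z^{|B\cap\eta_t^{B'}|}.\tag{2}$$

Near the CDP point $0<z<1$. Moreover $|\eta^0_t|\to\infty$ on survival, because a set of bounded size dies within a bounded time with probability bounded below. Hence

$$\mu^2\rho(t)=1-\mathbb Ez^{|\eta^0_t|}\le P(t),\qquad \mu^2\rho(\infty)=P(\infty).\tag{3}$$

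An *$a$-sequence* is a sequence of parameters with $\tau\downarrow0$ and $\kappa/\tau^2\to a\in[0,\infty)$. The units of length and time are

$$M=\lfloor 1/(2\tau)\rfloor,\qquad N=4M^2 ,$$

so that $2Mb\to1$, $N\kappa\to a$ and $M\mu^2\to2$. Unless stated otherwise, limits are taken along the sequence and estimates hold sufficiently far along it.

For each of $\eta,\xi,\hat\eta,\hat\xi$, the right edge is dominated by a walk that steps $+1/2$ with probability $p$ and $-1/2$ otherwise. Hoeffding's maximal inequality gives, for $y\ge0$,

$$\mathbb P\big(\text{the edge advances by more than }(2u/N+y)M\text{ within }u\text{ steps}\big)\le e^{-y^2N/(2u)}.\tag{4}$$

The same holds for the left edge.

The size of a CDP interval changes by $+1$ or $-1$ with probabilities $p^2$ and $q^2$. For $u\le N$, the gambler's ruin formulas show that, from size one, it reaches $\sqrt u$ before zero with probability at most $C/\sqrt u$, and that the mean exit time is at most $C\sqrt u$. Thus

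$$P(u)\le\mathbb P(\hat\eta^0_u\neq\emptyset)\le C/\sqrt u,\qquad 1\le u\le N.\tag{5}$$

The crossover ansatz tested in [4] states that $\rho$ depends only on $\tau^2t$ and $\kappa/\tau^\phi$, with $\phi=2$. We prove it in the following form.

**Theorem.** *There are a constant $A\in(1,2]$ and a continuous function $R$ on $[0,\infty]\times[0,\infty)$ with the following properties.*

*(i) As $p_2\uparrow1$,*

$$p_{1,\mathrm c}(p_2)=\frac12+\Big(\frac1{2\sqrt A}+o(1)\Big)(1-p_2)^{1/2}.$$

*(ii) For every $a_0<\infty$,*

$$\lim_{\tau\downarrow0}\ \sup_{0\le\kappa\le a_0\tau^2}\ \sup_{0\le t\le\infty}\big|\rho(t)-R(\tau^2t,\kappa/\tau^2)\big|=0 .$$

*(iii) $R$ is non-increasing in both arguments, $R(0,a)=R(s,0)=1$, and $R(\infty,a)>0$ if and only if $a<A$.*

In particular, along the transition line $\rho(t)-R(\kappa t/A,A)\to0$ uniformly in $t$, and the limiting curve falls from one to zero. This is the collapse observed in [4].

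## 4. Rigorous analysis of the crossover behavior

We start with an explicit bound on the transition line. It uses a product measure behind a moving edge, similar to the shock measures of [19].

**Proposition 1.** *If $p_2(2p_1-p_2)^2<2p_1^2(1-p_2)$, then $\rho(\infty)=0$.*

*Proof.* Consider a dual configuration with a rightmost particle, behind which the sites are occupied independently with density $d=b/p^2$.

First ignore the marks. A site behind the edge sends particles in both directions with probability $db=(dp)^2$. It therefore sends them left and right independently, each with probability $dp$. A new site is empty with probability $(1-dp)^2=1-d$. If the edge particle has a right arrow, it has a left arrow with conditional probability $b/p=dp$. If it has none, it moves left and remains the edge. In both cases the law behind the edge is reproduced. The mean step of the edge is $b/2$.

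Now, before each move, delete marked particles from the right until the first unmarked particle is reached, and ignore all other marks. This also reproduces the law, independently of the displacement. It moves the edge back by $\kappa/(p_2d)$ on average.

The resulting process contains $\xi^0$, and its edge is a random walk with drift $b/2-\kappa/(p_2d)$. The hypothesis says that this drift is negative. On survival we would have $\max\xi^0_t\to-\infty$ and, by symmetry, $\min\xi^0_t\to+\infty$, which is impossible. ∎

The hypothesis holds along every $a$-sequence with $a>2$.

Next we construct $R$ at finite rescaled times. This step is close to the convergence theorem of [8], but we give a direct proof for the quantity needed.

**Proposition 2.** *There is a function $R(s,a)$ such that $\rho(t)\to R(s,a)$ along every $a$-sequence with $t/N\to s<\infty$.*

*Proof.* Since $\rho(t)\ge(1-\kappa)^t$, the limit is one if $as=0$. Assume $as>0$. Constants may depend on $a$ and $s$.

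*Dual particles are rarely close.* Let $f_u(w)$ be the mean size of $\hat\eta_u$ started from $w$ consecutive sites. For $x\in\hat\xi^0_u$, let $g_x\le\infty$ be the distance to the next particle on the right. Summing (1) over translations gives $f_u(w)=\mathbb E\sum_x\min(w,g_x)$. Hence

$$D(w):=f_u(w)-f_u(w-1)=\mathbb E\,\#\{x:g_x\ge w\}.$$

The CDP size is a submartingale, so conditioning on its first step yields

$$0\le f_{u+1}(w)-f_u(w)=p^2D(w+1)-q^2D(w).$$

Its drift is $b$ until extinction, and $1-q^2/p^2\le4b$. Together with (5), this gives for $u\le t$

$$\mathbb E|\hat\xi_u^0|=f_u(1)\le1+C\sqrt{u/N},\qquad \mathbb E\,\#\{x:g_x\le w\}\le4bw\,f_u(1)\le Cw/M.\tag{6}$$

*Killing at finitely many times.* Divide the $t$ steps into $m$ blocks whose lengths differ by at most one. Define a modified dual chain as follows. At the start of a block of length $u$, remove each particle independently with probability $1-(1-\kappa)^u$. Then run $\hat\xi$ through the block. Let $\rho_m$ be the survival probability of this chain.

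We claim that its configurations at the ends of the blocks, divided by $M$, converge in law as finite sets of distinct points. They are contained in those of $\hat\xi^0$. By (4) and (6), the number of points, their positions and the inverse of their smallest gap are tight. Subsequential limits are thus simple point processes, which are determined by their void probabilities.

Assume convergence at the start of a block. Thinning preserves it. Given the thinned set $B$, the probability that $MU$ is empty at the end of the block is $\mathbb P(\hat\eta_u^{MU}\cap B=\emptyset)$, for any finite union $U$ of bounded intervals. This event involves finitely many annihilating walks. Its probability converges, by Donsker's theorem, whenever $B/M$ converges. The claim follows by induction. So $\rho_m$ has a limit that depends only on $s,a,m$.

*Comparison with the true chain.* Suppose both chains begin a block in the same set $B$. For $x\in B$, consider its space-time arrow cluster during the block, ignoring marks, and select the leftmost path. Call $x$ *isolated* if its cluster meets no other cluster.

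In the modified chain, remove an isolated $x$ exactly when its selected path carries a mark. Use fresh coins for the other particles. Given the arrows, the removals are independent and have the correct probability.

The two chains end the block in the same state unless one of the following happens:

- a mark falls in some cluster at a time when that cluster has at least two sites;
- a non-isolated particle is removed, or has a mark on its selected path.

Since $k\le2(k-1)$ for $k\ge2$, the probability of disagreement is at most

$$2\kappa u\,\big[(f_u(1)-1)\,\mathbb E|B|+\mathbb E\,\#\{\text{non-isolated }x\}\big].$$

By (6), the first term in the bracket is at most $Cm^{-1/2}$. The cluster of a non-isolated particle meets that of a neighbour in $B$, because paths cannot cross without meeting. Either the two particles are within $w=m^{-1/4}M$ of each other, or one of their clusters spreads by more than $w/2$. By (6) and (4), the second term is at most $Cm^{-1/4}+Ce^{-c\sqrt m}$.

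Since $\kappa u\le C/m$, summing over the blocks gives $\limsup|\rho(t)-\rho_m|\le Cm^{-1/4}$. Letting $m\to\infty$ completes the proof. ∎

The function $R$ inherits monotonicity from $\rho$. We define $R(\infty,a)=\lim_{s\to\infty}R(s,a)$.

We now turn to infinite times. Fix an integer $n\ge1$. A *seed with centre* $i\in\mathbb Z$ is the set of integer sites in $[(i-n)M,(i+n)M]$. The seed with centre zero is $I_n$. From here on, "time $j$" means step $jN$, and $\mathcal F_j$ is the history up to that step.

**Lemma 3.** *There is a constant $K=K(n,a)$ such that, for all finite $B\subset\mathbb Z$,*

$$\mathbb P(\eta_N^B\ne\emptyset)\le K\,\mathbb P\big(\eta^B_N\text{ contains a seed with centre }\lfloor x/M\rfloor\text{ for some }x\in B\big).$$

*Proof.* By additivity and (5), the left side is at most $C\min(1,|B|/M)$.

Let $B_i=B\cap[iM,(i+1)M)$. Select one arrow at every site, choosing fairly if there are two. This defines coalescing symmetric walks. Run them backwards from the seed with centre $i$ at step $N$. Let $W_i$ be the event that they stay within $(n+2)M$ of $iM$, meet no mark, and all end in $B_i$. On $W_i$ the seed is occupied.

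By Donsker's theorem, with probability at least $c$ all these walks merge within $N/2$ steps while staying within $(n+1)M$ of $iM$. The mean number of distinct walks after $u$ steps is at most $1+CnM/\sqrt u$. By Markov's inequality we may also require that they visit at most $C'M^2$ sites, at the price of halving $c$.

By the local limit theorem and the reflection principle, the merged walk then remains confined and ends at any given site of $B_i$ with probability at least $c/M$. Avoiding all marks costs a factor $(1-\kappa)^{C'M^2+N}$, which is bounded below. Thus $\mathbb P(W_i)\ge c'|B_i|/M$.

The events $W_i$ in one residue class modulo $2n+5$ are independent, and some class carries at least $|B|/(2n+5)$ sites. Therefore $\mathbb P(\bigcup_iW_i)\ge c''\min(1,|B|/M)$. ∎

We apply the lemma through a counting bound. Let $\sigma$ be a stopping time, and let $E_j,G_j\in\mathcal F_{j+1}$ satisfy

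$$\mathbb P(E_j\mid\mathcal F_j)\le K\,\mathbb P(G_j\mid\mathcal F_j)+\varepsilon\quad\text{on }\{j<\sigma\}.$$

Let $Y$ count the $j\in[j_0,\sigma)$ for which $E_j$ occurs while none of $G_{j_0},\dots,G_{j-1}$ does. The events "$G_j$ is the first to occur" are disjoint, so

$$\mathbb EY\le K+\varepsilon\,\mathbb E\sigma.\tag{7}$$

Consider the following property of an $a$-sequence, which involves only finite rescaled times.

**(S)** For every $\delta>0$ there is an $n$ such that $\liminf\mathbb P(\eta_{jN}^{I_n}\ne\emptyset)\ge1-\delta$ for each fixed $j$.

**Proposition 4.** *If (S) holds, then $\liminf\mathbb P(\eta^{I_n}\text{ never dies})\to1$ as $n\to\infty$.*

*Proof.* Fix a small $\delta<1/12$ and take $n$ from (S). Let $L$ be a large integer. Write $\eta=\eta^{I_n}$, and let $\zeta$ be the same process with all sites outside $[-4LM,4LM]$ kept empty. Define two events:

- $\mathrm{Side}(T)$: at some time in $[1,2T]$, $\zeta$ contains a seed with centre $L\le|i|\le3L$.
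- $\mathrm{Top}(T)$: at some time in $[T+1,2T]$, $\zeta$ contains a seed with centre $|i|\le3L$.

*Step 1: one of the two events is likely to occur.* Let $\sigma$ be the first integer time at which $\eta$ is empty or is not contained in $[-3LM,3LM]$.

By Donsker's theorem, two CDP walls started at $\pm4LM$ meet within time $L$ with probability at least $e^{-CL}$. Any subset of $[-4LM,4LM]$ therefore dies within time $L$ with at least this probability, and

$$\mathbb E\sigma\le Le^{CL}.\tag{8}$$

Call a unit time interval *fast* if an edge of $\eta$ advances by more than $L^{2/3}M$ during it. By (4) and (8), a fast interval occurs before $\sigma$ with probability at most $2Le^{CL}e^{-(L^{2/3}-2)^2/2}$. This tends to zero as $L\to\infty$. If none occurs, then $\eta=\zeta$ up to time $\sigma$.

Let $E_j$ be the event that $\eta$ has a site with $|x|>2LM$ at time $j+1$. Let $G_j$ be the event that it then contains a seed with $L\le|i|\le3L$. Split $\eta_{jN}$ into the sites with $|x|\ge LM$ and the rest. Apply Lemma 3 to the first part and (4) to the second. This gives the hypothesis of (7) with $\varepsilon=2e^{-(L-2)^2/2}$. With $j_0=0$, we get $\mathbb EY\le K+1$ for large $L$.

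Suppose $\eta_{\sigma N}\neq\emptyset$ and no interval before $\sigma$ is fast. Then passing from $2LM$ to $3LM$ forces $E_j$ for at least $L^{1/3}$ values $j<\sigma$. The probability that this happens with no $G_j$, $j<\sigma$, is at most $(K+1)L^{-1/3}$.

Apply (7) again with $j_0=T$, $\varepsilon=0$ and $E_j=\{\eta_{(j+1)N}\ne\emptyset\}$. It shows that the probability of $\sigma>2T$ with no seed of centre $|i|\le3L$ at times $T+1,\dots,2T$ is at most $K/T$.

If $\eta$ is alive at time $2T$, then either $\sigma>2T$, or $\sigma\le2T$ and $\eta_{\sigma N}\ne\emptyset$. Hence there are $L_0,T_0$ such that, for each fixed $L\ge L_0$ and $T\ge T_0$, both events fail with probability at most $3\delta$. By (T1) in the threshold construction,

$$\mathbb P(\mathrm{Side}(T)^c)\;\mathbb P(\mathrm{Top}(T)^c)\le3\delta.\tag{9}$$

*Step 2: both events can be made likely.* By (4), fix $L\ge L_0$ so large that $\mathbb P(\mathrm{Side}(T_0))\le1/2$. By the argument for (8), fix $T_1>T_0$ with $\mathbb P(\mathrm{Top}(T_1))\le1/2$. Far along the sequence, (9) holds for all integers $T\in[T_0,T_1]$. In particular, $\mathbb P(\mathrm{Side}(T_1)^c)\le6\delta\le\sqrt{3\delta}$.

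Let $T$ be the smallest integer in this range with $\mathbb P(\mathrm{Side}(T)^c)\le\sqrt{3\delta}$. Then $T>T_0$, and (9) gives $\mathbb P(\mathrm{Top}(T-1)^c)\le\sqrt{3\delta}$.

Put $\gamma=(3\delta)^{1/4}$. By reflection symmetry and (T1), a seed produces a new seed by each of the following moves, *in either prescribed direction*, with probability at least $1-\gamma$:

- a *side move* shifts the centre by between $L$ and $3L$, in time at most $2T$;
- a *top move* shifts it by between $0$ and $3L$, in time between $T$ and $2T$.

A move uses only sites within $4LM$ of its starting centre.

*Step 3: blocks.* Measure positions in units of $M$. Start from a seed with centre in $[-3L,3L]$ at a time at most $2T$. At most 6 side moves bring the centre into $[3L,6L]$ by time $14T$. At most 14 top moves, each directed towards $6L$, then give a seed with centre in $[3L,9L]$ at a time in $[14T,16T]$. We start each move when the preceding one first succeeds. By the strong Markov property, the chain fails with probability at most $20\gamma$. It uses only sites in $[-7L,13L]$.

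Put $\gamma'=\sqrt{20\gamma}$. Call a configuration *good* if the process started from it and restricted to the strip $[-13L,13L]$ has, with probability at least $1-\gamma'$, a seed with centre in $[-3L,3L]$ at some time in $[0,2T]$. Goodness is an increasing property, good configurations are non-empty, and $I_n$ is good.

Start the restricted process from a good configuration. The first seed fails to appear with probability at most $\gamma'$. By Markov's inequality, there is probability at most $20\gamma/\gamma'=\gamma'$ that it appears while the conditional failure probability of the chain, given $\mathcal F_{14T}$, exceeds $\gamma'$. The region $[-7L,13L]$ lies both in the strip and in its translate by $6L$. So with probability at least $1-2\gamma'$, the configuration at time $14T$ is good as seen from $6L$.

By symmetry, it is good as seen from both $\pm6L$ with probability at least $1-4\gamma'$. Place blocks at positions $6Li$ and times $14Tj$, with $i+j$ even. Declare a block closed if its initial configuration is good and this event fails. Given the past, each level is 2-dependent. An infinite open path from the origin implies that $\eta$ never dies. Since $\gamma'\to0$ as $\delta\to0$, (T2) finishes the proof. ∎

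We can now interchange the two limits.

**Proposition 5.** *An $a$-sequence satisfies (S) if and only if $R(\infty,a)>0$. In all cases $\rho(\infty)\to R(\infty,a)$.*

*Proof.* Monotonicity in time gives $\limsup\rho(\infty)\le R(\infty,a)$. This proves the convergence when $R(\infty,a)=0$.

Assume (S). By Proposition 4, additivity and (3), some $n$ satisfies $1/2\le(2nM+1)\mu^2\rho(\infty)$. Since $M\mu^2\to2$, it follows that $R(\infty,a)>0$.

Next choose $n$ so that a seed dies with probability at most $\delta$. Given that $\eta^0$ is alive at time 1, (7) bounds by $K/(j-1)$ the probability that it lives until time $j$ without producing a seed. By (3),

$$\rho(jN)-\rho(\infty)\le\frac{P(jN)-P(\infty)}{\mu^2}\le\frac{P(N)}{\mu^2}\Big(\frac K{j-1}+\delta\Big).$$

By (5), $P(N)/\mu^2$ is bounded by an absolute constant. Take the limit along the sequence, then $j\to\infty$, then $\delta\to0$. This gives $\rho(\infty)\to R(\infty,a)$.

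Conversely, let $r=R(\infty,a)>0$. Let $Z_j$ be the fraction of sites of $I_n$ whose dual process lives until time $j$. Choose $j_0$ with $R(j_0,a)-r<\delta r/8$. For fixed $j\ge j_0$, Markov's inequality gives $\mathbb P(Z_{j_0}-Z_j>r/4)\le\delta/2$.

By (4), the survival events up to time $j_0$ of two sites at distance $yM$ become independent as $y\to\infty$, uniformly along the sequence. Chebyshev's inequality then gives $\mathbb P(Z_{j_0}<3r/4)\le\delta/4$ for large $n$. By (2),

$$\limsup\mathbb P(\eta^{I_n}_{jN}=\emptyset)\le\limsup\mathbb E z^{|I_n|Z_j}\le\tfrac34\delta+e^{-2rn}.$$

The choice of $n$ does not depend on $j$, so (S) holds. ∎

It remains to exclude survival with a density that vanishes in the limit when $a$ exceeds the limiting threshold. Here we use Durrett's edge argument [10].

**Proposition 6.** *If the automaton survives at every point of an $a$-sequence, then $R(\infty,a')>0$ for all $0<a'<a$.*

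*Proof.* Write $r_t^B=\max\eta_t^B$ and $r_t=r_t^{(-\infty,0]}$. Refilling the half-line behind the edge every $t$ steps bounds $r_{kt}$ by a sum of $k$ independent copies of $r_t$. If $\mathbb Er_t<0$, this and reflection symmetry force $\eta^0$ to die. Thus survival implies $\mathbb Er_t\ge0$ for all $t$.

Keep $\kappa$ fixed and raise $\tau$ to $\tau'=\tau\sqrt{a/a'}$. This gives an $a'$-sequence, whose quantities we denote by primes. Change $p_1$ to $p_1'$ one step at a time, beginning with the last step.

At the changed step, the threshold construction gives sets $B\subset B'$. With probability $p_1'-p_1$, the site $y$ just beyond the previous edge belongs to $B'$ while $B\subset(-\infty,y-1]$. Additivity over the remaining steps then gives

$$r^{B'}-r^B\ge\big(r^{\{y\}}-r^{(-\infty,y-1]}\big)^+=r^{(-\infty,y]}-r^{(-\infty,y-1]} .$$

The right side has mean one by translation invariance. Summing over the steps yields $\mathbb Er_t'\ge(p_1'-p_1)t$.

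Let $M'X_{i,j}$ be the displacement of the primed edge between times $i$ and $j$ when the half-line behind it is refilled at time $i$. This array has the subadditivity and distributional properties in (T3), and

$$\liminf\mathbb EX_{0,j}\ge cj,\qquad c=1-\sqrt{a'/a}>0 .$$

By (4), the positive parts are uniformly integrable. With the lower bound on the means, this makes the array tight. Pass to a subsequence along which it converges in law. The limit has the same structural properties, and by Fatou's lemma it is integrable with $\mathbb EX_{0,j}\ge cj$. By (T3), there is an $n_0$ such that the limit satisfies $X_{0,j}>cj/2-n_0$ for all $j$ with probability at least $1-\delta$.

If $r'_t\le-nM'$ between times $j-1$ and $j$ and yet $X_{0,j}>cj/2-n_0$, the edge must advance by more than $(n-n_0+cj/2)M'$ within one unit of time. By (4) and the strong Markov property, the sum of these probabilities over $j$ is below $\delta$ for large $n$. Hence, for every $J$,

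$$\liminf\mathbb P\big(r'_t>-nM'\text{ for all }t\le JN'\big)\ge1-2\delta .$$

Because paths cannot cross without meeting, the process from $I_n$ is alive as long as the right edge from $(-\infty,nM']$ has stayed positive and the left edge from $[-nM',\infty)$ has stayed negative. So (S) holds along the subsequence, and Proposition 5 applies. ∎

**Proof of the theorem.** Define $A=\sup\{a:R(\infty,a)>0\}$. By Proposition 5, the automaton survives far along every $a$-sequence with $a<A$. By Proposition 6, applied to subsequences, it dies far along every $a$-sequence with $a>A$. Proposition 1 gives $A\le2$. Liggett's survival condition [5] reads $\kappa\le\tau^2$, so $A\ge1$. Monotonicity in $p_1$ now gives (i).

By (i), points just on the inactive side of the transition line form an $A$-sequence with $\rho(\infty)=0$. Proposition 5 then gives $R(\infty,A)=0$, which proves (iii).

If $t/N\to\infty$, then eventually $\rho(\infty)\le\rho(t)\le\rho(jN)$ for each fixed $j$. Propositions 2 and 5 therefore show that $\rho(t)\to R(s,a)$ whenever $\tau\downarrow0$, $\kappa/\tau^2\to a$ and $\tau^2t\to s\in[0,\infty]$. A diagonal argument shows that $R$ is continuous, and compactness of $[0,\infty]\times[0,a_0]$ gives (ii).

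For the strict inequality $A>1$, and only here, we use the statement by which Liggett proves his theorem [5]. For $\kappa=\tau^2$ there is a stationary renewal process on $\mathbb Z$ whose void probability $H(B)$ satisfies $\mathbb EH(\eta_1^B)\le H(B)$ for all finite $B$, with equality for intervals.

Let $\ell$ be its mean spacing. Let $H(w)$ and $\tilde H(w)$ be the probabilities that $w$ consecutive sites contain no renewal point, respectively before and after each point is deleted with probability $\kappa$. The equality for intervals reads

$$H(w)=p^2\tilde H(w+1)+2pq\,\tilde H(w)+q^2\tilde H(w-1).$$

Summing gives

$$\sum_{w\ge1}[\tilde H(w)-H(w)]=p^2\tilde H(1)-q^2=b-p^2p_2/\ell .$$

The left side is the mean distance from the first point to the first retained point, which is $\kappa\ell/p_2$. Hence $\kappa\ell^2-(\tau+\kappa)\ell+p_1^2=0$. For $\kappa=\tau^2$ this is $(\tau\ell-p_1)^2=0$.

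Since $H(\eta_t^0)$ is a supermartingale, $P(\infty)\ge1/\ell=\tau/p_1=\mu^2/2$. By (3), $\rho(\infty)\ge1/2$ along this curve, so $R(\infty,1)\ge1/2$. As $R(\infty,A)=0$, we conclude that $A>1$. ∎

Finally, we identify the amplitude. By Theorem 1.1 of [8], along an $a$-sequence the dual paths, rescaled by $M$ and $N$, converge in law to the Brownian net with branching rate one and killing rate $a$. The convergence is in the Hausdorff topology on compact sets of paths. The net *percolates* if it contains an infinite path from the origin.

**Corollary.** *This net percolates with positive probability if and only if $a<A$. Thus $k_c=A\in(1,2]$, and the critical net does not percolate.*

*Proof.* The existence of a path from the origin to time $s$ is a closed event. It therefore has probability at least $R(s,a)$ in the net. By compactness, the net percolates with probability at least $R(\infty,a)$.

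Conversely, suppose the net percolates with positive probability. Then there are $y$ and $r>0$ such that, for every $s$, the following open event has probability at least $r$: some path starts before time 1, lies in $(-y,y)$ at time 1, and ends after time $s+2$. With $B=[-yM,yM]$, the Markov property gives

$$r\le\liminf\ \mathbb E|\hat\xi_N^B|\;\rho(\lfloor sN\rfloor).$$

By (1), (5) and (6),

$$\mathbb E|\hat\xi^B_N|\le f_N(1)+|B|\,\mathbb P(\hat\eta_N^0\ne\emptyset)\le C(y).$$

Hence $R(\infty,a)\ge r/C(y)>0$, and part (iii) of the theorem completes the proof. ∎

## 5. Summary

We have proved the crossover from compact directed percolation with exponent $\phi=2$ for the one-dimensional Domany-Kinzel automaton. The ratio $(1-p_2)/(2p_{1,\mathrm c}-1)^2$ converges to the critical killing rate $A\in(1,2]$ of the Brownian net with killing. For $p_1>1/2$, one continuous function describes the order parameter at all times, on both sides of the transition line and on the line itself.

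The proof gives neither the exact value of $A$ nor a rate of convergence. For comparison, the critical point tabulated in [4] at $p_2=1.95\,p_1$ has $\kappa/\tau^2\approx1.25$. We have shown that $R(s,A)$ tends to zero, but its decay with the directed percolation exponent remains unproved.
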